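\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\smax}{s_{\mathrm{max}}}
\newcommand{\tmax}{t_{\mathrm{max}}}
\newcommand{\xmax}{x_{\mathrm{max}}}
\newcommand{\ymax}{y_{\mathrm{max}}}
\newcommand{\deltamax}{\delta_{\mathrm{max}}}
\newcommand{\svec}{\boldsymbol{s}}
\newcommand{\tvec}{\boldsymbol{t}}
\newcommand{\cvec}{\boldsymbol{c}}
\newcommand{\dvec}{\boldsymbol{d}}
\newcommand{\eps}{\varepsilon}
\let\le=\leqslant
\let\ge=\geqslant

\begin{document}

\title{A short enumeration of bipartite graphs\\ with given degrees and forbidden edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Greenhill, Hasheminezhad, Iliffe and McKay estimated the probability that a
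sparse random bipartite graph with given degrees avoids a given set of edges.
We give a short, self-contained proof of their theorem, with explicit
constants and under a weakened form of just one of its four hypotheses.
One elementary switching inequality bounds the probability of an edge from
above. The same inequality, applied after deleting two edges, bounds it
from below. The argument also yields their estimate for the probability that a
random loop-free digraph has no 2-cycles.
\end{abstract}

\section{Introduction}

Let $U=\{u_1,\ldots,u_m\}$ and $V=\{v_1,\ldots,v_n\}$ be disjoint sets.
By a \textit{graph} we mean a simple bipartite graph with parts $U$ and $V$.
It has \textit{degree sequence} $(\svec,\tvec)$ if each $u_i$ has degree $s_i$
and each $v_j$ has degree~$t_j$, and it \textit{avoids} a graph $X$ if it
shares no edge with~$X$. The main theorem of Greenhill, Hasheminezhad, Iliffe
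and McKay~\cite[Theorem~2.2]{GHIM} estimates the proportion of graphs with
degree sequence $(\svec,\tvec)$ that avoid~$X$. Our purpose is to give a
simpler proof. We prove an explicit form of the estimate in
Theorem~\ref{thm:main}, and recover the original statement in
Corollary~\ref{cor:GHIM}.

A two-sided estimate by switchings normally requires showing that most
attempts to switch succeed, both forwards and in reverse. Here this is needed
only once, in one direction, for an operation that replaces one edge by two.
The only other operation is deletion of edges, which cannot fail.

Section~\ref{s:bipartite} contains the whole proof and compares it with
earlier work. Section~\ref{s:oriented} is a supplement, showing that the same
argument applies to oriented graphs (Theorem~\ref{thm:oriented}).
Neither section relies on any outside result.

As for notation, a graph is treated as a subset of $U\times V$, with $uv$
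standing for $(u,v)$. Inequalities between vectors are entrywise, and
$[n]=\{1,\ldots,n\}$.

\section{Bipartite graphs}\label{s:bipartite}

Let $\svec=(s_1,\ldots,s_m)$ and $\tvec=(t_1,\ldots,t_n)$ be nonnegative
integer vectors with the same sum $S\ge1$, and with largest entries $\smax$
and~$\tmax$. Let $X$ be a graph whose maximum degrees on $U$ and $V$ are
$\xmax$ and $\ymax$, respectively. As in~\cite{GHIM}, put
\[
  F=\sum_{u_iv_j\in X}s_it_j,\qquad
  \deltamax=\smax\tmax+\smax\ymax+\xmax\tmax .
\]
There are $B(\svec,\tvec)$ graphs with degree sequence $(\svec,\tvec)$, of
which $B(\svec,\tvec,X)$ avoid~$X$. Asymptotics are as $S\to\infty$.

McKay~\cite{silver} estimated $B(\svec,\tvec,X)$ for small degrees, and
Kryven, Versendaal and de~Vries~\cite[Theorem~2.5]{KVV} recently rederived
his formula by sequential sampling, in a range where $\deltamax=o(S^{1/2})$.
To reach the wider range of Corollary~\ref{cor:GHIM}, the proof
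in~\cite{GHIM} classifies graphs by the number of edges they share with~$X$.
It discards the classes where this number is large by a many-edge switching,
compares the remaining classes by a three-edge switching, and adds them up with a
summation lemma.

The closest work to ours treats one edge at a time. This approach goes back to
McKay~\cite{McKay1981}, and was developed by Gao and Ohapkin~\cite{GO} and by
Larkin, McKay and Tian~\cite{LMT}. In~\cite[Lemma~5.3]{LMT} the conditional
probability of an edge is bounded above by a two-edge switching and below by
a separate three-edge switching. The resulting bounds for avoiding
$X$~\cite[Theorem~5.6]{LMT} lose a factor $1+O(\deltamax/S)$ for each edge
of~$X$, which is in general too much here. However, their lemma implies our
Lemma~\ref{lem:ratio}, so it offers a second route to the theorem below.
We keep the edge-by-edge scheme and the two-edge switching from these papers.
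Our contribution is the proof of the lower bound in Lemma~\ref{lem:ratio},
which removes the analysis of three-edge switchings needed by both routes.

\begin{thm}\label{thm:main}
If $\deltamax\le S/6$, then
\[
  B(\svec,\tvec,X)=B(\svec,\tvec)\,\exp\Bigl(-\frac FS+K\Bigr)
  \quad\text{for some $K$ with}\quad
  |K|\le\frac{3\deltamax F}{S^2}.
\]
\end{thm}

Like Liebenau and Wormald~\cite{LW}, we compare the numbers of graphs with
neighbouring degree sequences. Regard $\dvec=(\svec,\tvec)$ as a vector
indexed by $U\cup V$. For any such integer vector $\cvec$, let $\cvec-uv$ be
the result of subtracting~$1$ from each of $c_u$ and~$c_v$.
In the next two lemmas we assume $\deltamax\le S/6$ and fix $Y\subseteq X$.
Let $N(\cvec)$ be the number of graphs with degree sequence $\cvec$ that
avoid~$Y$, which is zero if $\cvec$ has a negative entry.

The first lemma is the standard two-edge switching bound, written with the
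edge $uv$ left out.

\begin{lemma}\label{lem:switch}
Suppose that $\boldsymbol{0}\le\cvec\le\dvec$ and that the entries of $\cvec$
on $U$ sum to at least $S-1$. Then, for all $u\in U$ and $v\in V$,
\[
   (S-2\deltamax)\,N(\cvec-uv)\le c_uc_v\,N(\cvec).
\]
\end{lemma}

\begin{proof}
Let $G$ be counted by $N(\cvec-uv)$. Choose an edge $u'v'\in G$ such that
$uv',u'v\notin G\cup Y$, and replace it by $uv'$ and $u'v$, as in
Figure~\ref{fig:switch}. The conditions force $u'\ne u$ and $v'\ne v$, and the
result is a graph $G'$ counted by $N(\cvec)$.

The vertex $u$ has at most $\smax-1+\xmax$ neighbours in $G\cup Y$, each lying
on at most $\tmax$ edges of~$G$. So the condition on $uv'$ excludes at most
$(\smax-1+\xmax)\tmax\le\deltamax-1$ edges. By symmetry, the same bound holds for the
condition on~$u'v$. As $G$ has at least $S-2$ edges, at least $S-2\deltamax$
choices remain.

Each $G'$ arises at most $c_uc_v$ times, because $G$ and the chosen edge are
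determined by $G'$, the neighbour $v'$ of $u$, and the neighbour $u'$ of~$v$.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.6pt}]
\foreach \k/\x in {1/0,2/6}{
  \node[dot,label=left:{$u$}]   (a\k) at (\x,1) {};
  \node[dot,label=left:{$u'$}]  (b\k) at (\x,0) {};
  \node[dot,label=right:{$v$}]  (c\k) at (\x+2,1) {};
  \node[dot,label=right:{$v'$}] (d\k) at (\x+2,0) {};}
\draw[thick] (b1)--(d1) (a2)--(d2) (b2)--(c2);
\draw[->] (3.4,0.5)--(4.6,0.5);
\end{tikzpicture}
\caption{Raising the degrees of $u$ and $v$.}
\label{fig:switch}
\end{figure}

\begin{lemma}\label{lem:ratio}
If $uv\in Y$, then
\[
   \frac{d_ud_v\,(S-2\deltamax)}{S^2}\,N(\dvec)
   \le N(\dvec-uv)\le
   \frac{d_ud_v}{S-2\deltamax}\,N(\dvec).
\]
\end{lemma}

\begin{proof}
The upper bound is Lemma~\ref{lem:switch} for the vector $\dvec$. For the lower
bound we may assume $d_ud_v>0$, so that $\cvec=\dvec-uv$ is nonnegative.

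From a graph counted by $N(\dvec)$, delete any edge $uv'$ at $u$ and any edge
$u'v$ at~$v$. These edges are distinct since $uv\in Y$. What remains is
counted by $N(\cvec-u'v')$, and together with $u'$ and $v'$ it determines the
original graph. Hence
\begin{equation}\label{eq:delete}
  d_ud_v\,N(\dvec)
  \le\sum_{\substack{u'\in U\\ v'\in V}}N(\cvec-u'v')
  \le\sum_{\substack{u'\in U\\ v'\in V}}
       \frac{c_{u'}c_{v'}\,N(\cvec)}{S-2\deltamax}
  \le\frac{S^2\,N(\cvec)}{S-2\deltamax},
\end{equation}
where the middle step is Lemma~\ref{lem:switch} again.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Let $uv\in Y\subseteq X$. Put $\eps=\deltamax/S$ and $p=d_ud_v/S$, so that
$p\le\eps\le\frac16$. Among the graphs with degree sequence $\dvec$ that avoid
$Y\setminus\{uv\}$, exactly $N(\dvec)$ omit $uv$. Deleting $uv$ from the
others shows that there are $N(\dvec-uv)$ of them. By Lemma~\ref{lem:ratio},
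\[
  B(\svec,\tvec,Y\setminus\{uv\})=(1+r)\,B(\svec,\tvec,Y),
  \quad\text{where}\quad (1-2\eps)p\le r\le\frac{p}{1-2\eps}.
\]
(If $N(\dvec)=0$ then both counts vanish, and we take $r=p$.) Since
$z-z^2\le\log(1+z)\le z$ for $z\ge0$,
\[
  (1-3\eps)p\le(1-2\eps)p-p^2\le\log(1+r)\le\frac{p}{1-2\eps}\le(1+3\eps)p.
\]
Now start from $Y=X$ and remove its edges one at a time. The values of $p$
add up to $F/S$, so the logarithm of the product of the factors $1+r$ is
within $3\eps F/S$ of $F/S$, as required.
\end{proof}

\subsection{The asymptotic formula}

\begin{cor}[{\cite[Theorem~2.2]{GHIM}}]\label{cor:GHIM}
If $\smax+\tmax=o(S/\log S)$, $\deltamax=o(S)$, $\deltamax F=o(S^2)$ and
$F=o(S^{5/3})$, then
\[
  B(\svec,\tvec,X)=B(\svec,\tvec)\,
  \exp\biggl(-\frac FS-\frac{3F^2}{2S^3}
  +O\biggl(\frac{\deltamax F}{S^2}+\frac{F^3}{S^5}\biggr)\biggr).
\]
\end{cor}

\begin{proof}
As $\deltamax=o(S)$, Theorem~\ref{thm:main} applies for large~$S$. Moreover,
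\[
  F=\sum_{i\in[m]}s_i\sum_{j\,:\,u_iv_j\in X}t_j\le S\xmax\tmax\le S\deltamax .
\]
Thus $F^2/S^3\le\deltamax F/S^2$, and so
$K=-3F^2/(2S^3)+O(\deltamax F/S^2)$.
\end{proof}

Only the hypothesis $\deltamax=o(S)$ was used, and the terms containing $F^2$
and $F^3$ can both be omitted. The remaining error term is best possible in
general. For example, let every $t_j$ equal~$1$, let $s_1=\smax$ and let
$X=\{u_1v_1\}$. Then $F=s_1$ and $\deltamax\le3s_1$. By symmetry
$B(\svec,\tvec,X)/B(\svec,\tvec)=1-s_1/S$, which gives
$|K|\ge s_1^2/(2S^2)\ge\deltamax F/(6S^2)$.

It may help to see why~\eqref{eq:delete} saves work. To undo the operation of
Figure~\ref{fig:switch}, one deletes $uv'$ and $u'v$ and inserts $u'v'$.
In some graphs the insertion is blocked for every choice of $u'$ and~$v'$,
which is the usual reason for bringing in a third edge. We omit the insertion
and accept a different degree sequence. Composing the deletion with the
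operation of Figure~\ref{fig:switch} gives essentially a reverse three-edge
switching, but Lemma~\ref{lem:switch} has already done all the counting that it needs.

\section{Digraphs and oriented graphs}\label{s:oriented}

Take $m=n$ and read $u_iv_j$ as an arc from $i$ to~$j$. Our graphs then become
digraphs on $[n]$ with out-degrees $\svec$ and in-degrees~$\tvec$. The possible
loops form the set $L=\{u_iv_i:i\in[n]\}$, and the 2-cycle on a pair $\{i,j\}$
consists of $u_iv_j$ and~$u_jv_i$. Put $W=\sum_{i\in[n]}s_it_i$. When
$\smax\tmax\le S/18$, Theorem~\ref{thm:main} counts the loop-free digraphs:
\[
  B(\svec,\tvec,L)=B(\svec,\tvec)\,
  \exp\biggl(-\frac WS+O\biggl(\frac{\smax\tmax W}{S^2}\biggr)\biggr).
\]

Those which also have no 2-cycles are the \textit{oriented graphs}. The
following estimate was proved in~\cite[Theorem~5.2]{GHIM}, using a tail bound
and a six-edge switching, under the extra assumption that the error term
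is~$o(1)$. We obtain it by forbidding the 2-cycles one at a time.

\begin{thm}\label{thm:oriented}
If $\smax^2+\tmax^2=o(S)$, then the number of oriented graphs with degree
sequence $(\svec,\tvec)$ is
\[
  B(\svec,\tvec,L)\,\exp\biggl(-\frac{W^2}{2S^2}
   +O\biggl(\frac{\smax\tmax(\smax+\tmax)W}{S^2}\biggr)\biggr).
\]
\end{thm}

\begin{proof}
Put $\Delta=3(\smax+\tmax)^2=o(S)$. For a set $P$ of 2-element subsets
of~$[n]$, let $T(P)$ count the loop-free digraphs with degree sequence
$\dvec$ that have no 2-cycle on a pair in~$P$. Fix $\{i,j\}\in P$, and put
$e=u_iv_j$, $f=u_jv_i$ and $Y=L\cup\{e,f\}$. In this proof, $N(\cvec)$ counts
the graphs with degree sequence $\cvec$ that avoid $Y$ and have no 2-cycle on
a pair in~$P$.

Suppose that $\boldsymbol{0}\le\cvec\le\dvec$ and that the entries of $\cvec$ on
$U$ sum to at least $S-2$. We claim that, for all $a,b\in[n]$,
\begin{equation}\label{eq:oriented-switch}
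   (S-\Delta)\,N(\cvec-u_av_b)\le c_{u_a}c_{v_b}\,N(\cvec).
\end{equation}
Given $G$ counted by $N(\cvec-u_av_b)$, replace an edge $u_kv_\ell$ by
$u_av_\ell$ and $u_kv_b$, subject to
\[
   u_av_\ell,\,u_kv_b\notin G\cup Y
   \qquad\text{and}\qquad u_\ell v_a,\,u_bv_k\notin G.
\]
The last two conditions prevent a new arc from forming a 2-cycle with an old
one. The new arcs do not form a 2-cycle with each other, since $k\ne\ell$.
So the result is counted by $N(\cvec)$. As $Y$ has maximum degree~$2$, the
four conditions exclude at most $(\smax+1)\tmax$, $(\tmax+1)\smax$, $\tmax^2$
and $\smax^2$ edges, respectively. Since $G$ has at least $S-3$ edges, at least
$S-\Delta$ choices remain. Each result arises at most $c_{u_a}c_{v_b}$ times,
which proves~\eqref{eq:oriented-switch}.

Deleting edges creates no 2-cycles, so the argument for~\eqref{eq:delete}
still applies, with \eqref{eq:oriented-switch} in place of
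Lemma~\ref{lem:switch}. For $uv\in Y$ and nonnegative
$\cvec\in\{\dvec,\dvec-e\}$, we obtain
\[
  \frac{c_uc_v\,(S-\Delta)}{S^2}\,N(\cvec)\le N(\cvec-uv)
  \le\frac{c_uc_v}{S-\Delta}\,N(\cvec).
\]
Put $P'=P\setminus\{\{i,j\}\}$ and $q_{ij}=s_it_is_jt_j/S^2$. Classify
digraphs by which of $e$ and $f$ they contain. Since $e$ and $f$ have no
common vertex in $U\cup V$, and $\smax\tmax\le\Delta$, the last display gives
\begin{align*}
  T(P)&=N(\dvec)+N(\dvec-e)+N(\dvec-f)=\bigl(1+O(\Delta/S)\bigr)N(\dvec),\\
  T(P')-T(P)&=N(\dvec-e-f)=\bigl(1+O(\Delta/S)\bigr)\,q_{ij}\,N(\dvec).
\end{align*}
(If $\dvec-e$ has a negative entry, all of the second line is zero.)
As $q_{ij}=O(\Delta/S)$, it follows that
$T(P')=T(P)\exp\bigl((1+O(\Delta/S))\,q_{ij}\bigr)$, uniformly in $P$, $i$
and~$j$.

Start with all pairs in $P$ and remove them one at a time, ending at
$T(\emptyset)=B(\svec,\tvec,L)$. The exponents add up to
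\[
  \bigl(1+O(\Delta/S)\bigr)\,\frac{W^2-\sum_{i\in[n]}s_i^2t_i^2}{2S^2}
  =\frac{W^2}{2S^2}
   +O\biggl(\frac{\smax\tmax W}{S^2}+\frac{\Delta W^2}{S^3}\biggr).
\]
Finally, $W\le\min\{\smax,\tmax\}\,S$ implies
$\Delta W/S\le6\smax\tmax(\smax+\tmax)$, so the error has the stated order.
\end{proof}

\end{document}
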